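\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\analytic}{{\bSigma_1^1}}
\newcommand{\coanalytic}{{\bPi_1^1}}
\newcommand{\borel}{{\bDelta_1^1}}
\newcommand{\SigB}{\bSigma_1^{1\ \borel}}
\newcommand{\PiB}{\bPi_1^{1\ \borel}}
\newcommand{\PiC}{\bPi_1^{1\ \aleph_0}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
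\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\SCRL}{\mathscr{L}}
\newcommand{\forces}{\Vdash}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\res}{\upharpoonright}
\newcommand{\xgen}{\dot x_{\mathrm{gen}}}
\newcommand{\Rect}{\mathsf{Rect}}
\newcommand{\Refl}{\mathsf{Refl}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}

\begin{document}

\title{The Exact Strength of Being Borel Somewhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanovei, Sabok, and Zapletal asked whether a $\analytic$ equivalence relation with Borel classes must be Borel on some $I$-positive Borel set, whenever the forcing $\bbP_I$ of the $\sigma$-ideal $I$ is proper. Chan and Drucker derived a positive answer from large cardinals. It is shown here that the answer is negative in $L$, already for the meager and null ideals. The positive answer for all such $I$ holds if and only if $\omega_1$ is inaccessible to reals in every extension by a proper forcing of size at most $2^{\aleph_0}$. It is equiconsistent with an indescribability property lying between weak compactness and $\Pi^2_1$-indescribability. For c.c.c.\ ideals it is equiconsistent with a weakly compact cardinal. The same results hold for $\coanalytic$ equivalence relations.
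\end{abstract}

\maketitle

\section{Introduction}

For a $\sigma$-ideal $I$ on a Polish space, let $\bbP_I$ be the forcing of Borel sets outside $I$, ordered by inclusion. Call $I$ \emph{proper} if $\bbP_I$ is proper. This paper concerns the following question of Kanovei, Sabok, and Zapletal.

\begin{question}[{\cite[Question 4.28]{KSZ}}]\label{main question}
Suppose $I$ is proper and $E$ is a $\analytic$ equivalence relation whose classes are all Borel. Must $E \res C$ be Borel for some Borel set $C \notin I$?
\end{question}

This will be called the main question. In \cite{KSZ} it is answered positively for relations with countable classes and for relations Borel reducible to orbit equivalence relations. The main theorem of Chan \cite{Chan} gives a positive answer, for $\coanalytic$ relations as well, if every set in $H_{(2^{\aleph_0})^+}$ has a sharp. Drucker \cite{Drucker} independently obtained one from a measurable cardinal. Chan and Magidor \cite{ChanMagidor} extended the conclusion to all relations in $L(\bbR)$, from infinitely many Woodin cardinals with a measurable above them.

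Drucker also studied a stronger, ``rectangular'' statement about analytic subsets of the plane with Borel sections. He proved that it fails in $L$ and implies that $\omega_1$ is Mahlo in $L$. For equivalence relations, these papers leave open whether the positive answer is a theorem of $\mathsf{ZFC}$. Chan asks in particular what happens in $L$, and whether the meager ideal can give a counterexample.

Section \ref{Basic Concepts} fixes notation. Section \ref{Examples} attaches an equivalence relation to each subset of the plane, and uses it to answer these questions.

\medskip\noindent\textbf{Theorem \ref{negative in L}.} \textit{In $L$, there are a $\Sigma^1_1$ equivalence relation with $\sigma$-compact classes and a $\Pi^1_1$ equivalence relation with countable classes, neither of which is Borel on any Borel set that is nonmeager or of positive measure.}
\medskip

Section \ref{Some Ideals} shows that the main question has a positive answer for the meager ideal exactly when all $\bSigma^1_2$ sets have the Baire property, and similarly for measure. Section \ref{Positive Answer} treats all proper ideals at once. It replaces the sharps in Chan's theorem by a hypothesis that is both necessary and sufficient.

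\medskip\noindent\textbf{Theorem \ref{characterization}.} \textit{The main question has a positive answer if and only if every proper forcing of size at most $2^{\aleph_0}$ forces that $\omega_1^{L[r]} < \omega_1$ for all reals $r$. The same is true of its versions for $\coanalytic$ relations with Borel classes and for $\coanalytic$ relations with countable classes.}
\medskip

Sections \ref{Lower Bound} and \ref{Upper Bound} determine the consistency strength. An inaccessible $\kappa$ will be called \emph{greatly indescribable} if every $\SCRL_{\kappa^+\omega}$ sentence true in $H_{\kappa^+}$ reflects to $H_{\alpha^+}$ for stationarily many $\alpha < \kappa$ (Definition \ref{greatly indescribable}). Every $\Pi^2_1$-indescribable cardinal has this property. It is therefore compatible with $V = L$, and far weaker than the existence of $0^\sharp$.

\medskip\noindent\textbf{Theorem \ref{equiconsistency}.} \textit{The following are equiconsistent: a greatly indescribable cardinal; a positive answer to the main question; a positive answer for all equivalence relations in $L(\bbR)$ with Borel classes.}

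\medskip\noindent\textbf{Theorem \ref{ccc equiconsistency}.} \textit{A positive answer for all c.c.c.\ ideals is equiconsistent with a weakly compact cardinal.}
\medskip

Several earlier ideas are used. Bounding tree ranks on a set of generic reals is the method of \cite{Chan}, \cite{Drucker}, and \cite{Ikegami}. The rectangular form of Theorem \ref{meager null} is due to Fujita \cite{Fujita} and Ikegami \cite{Ikegami}. The lower bounds use the coding of Jensen and Solovay \cite{JensenSolovay}, a tree argument in the manner of Harrington and Shelah \cite{HarringtonShelah}, and a proper reshaping forcing in the manner of Schindler \cite{Schindler}. Schindler proved that $L(\bbR)$ absoluteness for proper forcings of arbitrary size is equiconsistent with a remarkable cardinal; see also Neeman and Norwood \cite{NeemanNorwood}. The strength found here is lower because $\bbP_I$ has size at most $2^{\aleph_0}$. Great indescribability is modelled on the higher indescribability of Cody \cite{Cody}.

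\section{Basic Concepts}\label{Basic Concepts}

A $\sigma$-ideal on $X$ is assumed to contain all singletons and not to contain $X$. Whenever convenient, $X$ is identified with $\cantor$ by a Borel isomorphism. Write $\cont = 2^{\aleph_0}$ and $\HC = H_{\omega_1}$. For countable $M \prec H_\Theta$, write $\delta_M = M \cap \omega_1$. Inner models satisfy $\mathsf{ZFC}$. The classical theorems of descriptive set theory quoted by name can be found in \cite{Kechris}.

\begin{fact}\label{idealized}
There is a $\bbP_I$-name $\xgen$ for a point which lies in a ground model Borel set exactly when that set belongs to the generic filter. Suppose $I$ is proper and $B \in \bbP_I$.

(i) If $\Theta$ is large and $M \prec H_\Theta$ is countable with $\bbP_I, B \in M$, then the points of $B$ that are $\bbP_I$-generic over $M$ form an element of $\bbP_I$.

(ii) If $\tau$ names a point of a Polish space, then there are $B' \subseteq B$ in $\bbP_I$ and a Borel function $f$ on $B'$ with $B' \forces f(\xgen) = \tau$.
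\end{fact}

\begin{proof}
See \cite{Zapletal}, Propositions 2.1.2, 2.2.2, and 2.3.1.
\end{proof}

\begin{definition}[\cite{KSZ}, \cite{Chan}]
For a class $\Lambda$ of equivalence relations, $\Lambda \rightarrow_I \borel$ means that for every $B \in \bbP_I$ and every $E \in \Lambda$ on $B$, there is $C \subseteq B$ in $\bbP_I$ with $E \res C$ Borel. The classes $\SigB$ and $\PiB$ consist of the $\analytic$ and the $\coanalytic$ equivalence relations with Borel classes. The class $\PiC$ consists of the $\coanalytic$ equivalence relations with countable classes.
\end{definition}

If $I$ is proper or c.c.c., then so is $\{S : S \cap B \in I\}$. A positive answer to the main question is therefore the statement that $\SigB \rightarrow_I \borel$ for every proper $I$.

\begin{definition}
$\Rect(I)$ states: for every $B \in \bbP_I$ and every $\analytic$ set $Z \subseteq X \times \cantor$ all of whose sections $Z_x$ are Borel, there is $C \subseteq B$ in $\bbP_I$ with $Z \cap (C \times \cantor)$ Borel. $\Rect_1(I)$ is the same statement for $\coanalytic$ sets $Z$ whose sections have at most one element.
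\end{definition}

$\Rect(I)$ is Drucker's rectangular canonization, required below every condition. By taking complements, it applies equally to $\coanalytic$ sets. So it implies $\Lambda \rightarrow_I \borel$ for all three classes $\Lambda$ above.

\begin{definition}
Say that $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{L[r]} < \omega_1$ for every real $r$. In that case $\omega_1$ is inaccessible in $L[a]$ for each bounded $a \subseteq \omega_1$. Let $\CP$ be the class of proper forcings with a dense subset of size at most $\cont$. Let $(\star)$ be the statement that every forcing in $\CP$ forces that $\omega_1$ is inaccessible to reals.
\end{definition}

\begin{fact}\label{two step}
If $\bbP \in \CP$ and $\bbP$ forces $\dot\bbQ \in \CP$, then $\bbP * \dot\bbQ \in \CP$. Consequently, forcings in $\CP$ preserve $(\star)$.
\end{fact}

\begin{proof}
The iteration is proper. Assume $|\bbP| \leq \cont$. An $(M,\bbP)$-generic condition forces each name for a real in $M$ to be equal to a countable name. There are only $\cont$ such names, so $\bbP$ forces $2^{\aleph_0} \leq |\cont^V|$. Let $\dot h$ name a map from $\cont^V$ onto a dense subset of $\dot\bbQ$. The pairs $(p, \dot h(\xi))$ are dense in $\bbP * \dot\bbQ$.
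\end{proof}

\begin{definition}\label{ad forcing}
Let $\CG$ be the compact group of subsets of ${}^{<\omega}2$ under symmetric difference, with its Haar measure. For $y \in \cantor$, let $k_y = \{y \res n : n \in \omega\} \in \CG$.

For $Y \subseteq \cantor$, the almost disjoint coding $\bbA(Y)$ of \cite{JensenSolovay} consists of the pairs $(s,F)$, where $s : {}^{<n}2 \rightarrow 2$ for some $n$ and $F \subseteq Y$ is finite. Put $(s',F') \leq (s,F)$ if $s \subseteq s'$, $F \subseteq F'$, and $s' \setminus s$ vanishes on $k_y$ for every $y \in F$.
\end{definition}

The forcing $\bbA(Y)$ is $\sigma$-centered. The first coordinates of a generic filter form the characteristic function of a new set $u \in \CG$. By density, for $y$ in the ground model, $u \cap k_y$ is finite if and only if $y \in Y$. A condition $(s,F)$ belongs to the filter if and only if $s$ agrees with $u$ and $u \cap k_y \subseteq \dom(s)$ for all $y \in F$.

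\begin{lemma}\label{absorb}
For each $\bbP \in \CP$ there is a $\sigma$-ideal $I$ on $\CG$ such that $\bbP_I$ is forcing equivalent to $\bbP$ followed by a c.c.c.\ forcing. In particular $I$ is proper, and it is c.c.c.\ if $\bbP$ is.
\end{lemma}

\begin{proof}
Assume the underlying set of $\bbP$ is a subset of $\cantor$. Let $\dot G$ name its generic filter, and let $\dot u$ name the set added by $\bbP * \bbA(\dot G)$. The map $B \mapsto \|\dot u \in B\|$ is a $\sigma$-homomorphism from the Borel subsets of $\CG$ to the Boolean completion of this iteration. Let $I$ be generated by its kernel. It suffices to show that the range is dense.

The conditions $(p,(s,F))$ with $(s,F) \in V$ and $p \forces F \subseteq \dot G$ are dense. Such a condition is the image of the Borel set of those $u$ for which $u \cap k_p$ is finite, $s$ agrees with $u$, and $u \cap k_y \subseteq \dom(s)$ for all $y \in F$.
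\end{proof}

\section{Examples}\label{Examples}

Write $=^*$ and $\subseteq^*$ for equality and inclusion modulo finite sets.

\begin{definition}
For $S \subseteq \cantor$, let $\Gamma(S)$ be the set of $u \in \CG$ such that $u =^* k_{y_1} \cup \dots \cup k_{y_n}$ for some $n \geq 0$ and $y_1, \dots, y_n \in S$. This is a subgroup of $\CG$, since distinct sets $k_y$ have finite intersection. For $Z \subseteq X \times \cantor$, define an equivalence relation on $X \times \CG$ by
$$(x,u) \ E_Z \ (x',v) \Leftrightarrow x = x' \wedge u \triangle v \in \Gamma(Z_x).$$
\end{definition}

\begin{proposition}\label{complexity}
If $Z$ is $\Sigma^1_1(z)$ or $\Pi^1_1(z)$, then so is $E_Z$. If the sections of $Z$ are all Borel, all $\sigma$-compact, or all countable, then so are the classes of $E_Z$.
\end{proposition}

\begin{proof}
The classes of $E_Z$ are copies of cosets of the groups $\Gamma(Z_x)$, and $y \mapsto k_y$ is continuous. This gives the claims about $\Sigma^1_1(z)$, $\sigma$-compact, and countable sets. The claim about $\Pi^1_1(z)$ follows from
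$$u \in \Gamma(S) \Leftrightarrow u \in \Gamma(\cantor) \wedge (\forall y)(k_y \subseteq^* u \Rightarrow y \in S),$$
since $\Gamma(\cantor)$ is $\Sigma^0_2$. If $S$ is Borel, then $\Gamma(S)$ is both $\analytic$ and $\coanalytic$, hence Borel.
\end{proof}

The point of the construction is that $Z_x$ can be read off from any large subset of the fiber over $x$.

\begin{lemma}\label{recover}
Suppose $D \subseteq X \times \CG$ and $E_Z \res D$ are Borel. Let $C$ be the set of $x$ such that $D_x$ is nonmeager or has positive measure. Then $C$ and $Z \cap (C \times \cantor)$ are Borel.
\end{lemma}

\begin{proof}
$C$ is Borel by \cite{Kechris}, 16.1 and 17.25. Let $x \in C$ and $y \in \cantor$. By the theorem of Pettis or of Steinhaus, $\{u \triangle v : u,v \in D_x\}$ contains a neighborhood of $\emptyset$. So it contains $k_y \setminus {}^{<n}2$ for some $n$. Thus there are $u,v \in D_x$ with $u \triangle v =^* k_y$. For every such pair,
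$$y \in Z_x \Leftrightarrow (x,u) \ E_Z \ (x,v).$$
Hence $Z \cap (C \times \cantor)$ and its complement in $C \times \cantor$ are both $\analytic$.
\end{proof}

\begin{theorem}\label{negative in L}
Assume $V = L$. On $\cantor \times \CG$ there are a $\Sigma^1_1$ equivalence relation with $\sigma$-compact classes and a $\Pi^1_1$ equivalence relation with countable classes, such that every Borel set on which either one is Borel is both meager and null.
\end{theorem}

\begin{proof}
Let $Z$ be a $\Pi^1_1$ uniformization of the $\Pi^1_1$ set $\{(x,w) : w \in \mathrm{WO} \wedge x \in L_{\ot(w)}\}$. Every section of $Z$ is a singleton, so every section of its complement $Z^c$ is $\sigma$-compact. By Proposition \ref{complexity}, $E_{Z^c}$ and $E_Z$ have the required form.

Suppose one of them is Borel on a Borel set $D$, and let $C$ be as in Lemma \ref{recover}. Then $Z \cap (C \times \cantor)$ is Borel. Its second projection is a $\analytic$ subset of $\mathrm{WO}$, so it is bounded by some $\beta < \omega_1$. Thus $C \subseteq L_\beta$ is countable. By the Kuratowski--Ulam and Fubini theorems, $D$ is meager and null.
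\end{proof}

The same relations transfer information about an arbitrary ideal.

\begin{proposition}\label{transfer}
Let $\Lambda$ be $\SigB$ or $\PiC$. If $\Lambda \rightarrow_J \borel$ for all proper $J$, then $\Rect_1(I)$ holds for all proper $I$. The same is true with ``c.c.c.'' in place of ``proper''.
\end{proposition}

\begin{proof}
Given $I$ on $X$, let $J$ be generated by the Borel sets $D \subseteq X \times \CG$ with $\{x : D_x \text{ is nonmeager}\} \in I$. If $D$ is Borel and not in $J$, then for some basic open $O \neq \emptyset$ the Borel set $B = \{x : D_x \text{ is comeager in } O\}$ is not in $I$. Moreover $(B \times O) \setminus D \in J$. So $(B,O) \mapsto B \times O$ witnesses that $\bbP_J$ is equivalent to the product of $\bbP_I$ with Cohen forcing. Hence $J$ is proper, or c.c.c., if $I$ is.

Let $B$ and $Z$ be as in $\Rect_1(I)$. Apply $\Lambda \rightarrow_J \borel$ to $E_{Z^c}$ or $E_Z$ on $B \times \CG$, and then use Lemma \ref{recover}.
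\end{proof}

\section{The Meager and Null Ideals}\label{Some Ideals}

\begin{definition}
Let $N$ be an inner model, $\bbQ \in N$ a forcing, and $\tau \in N$ a $\bbQ$-name for an element of $\cantor$. Let $\Gen(N,\bbQ,\tau)$ be the set of all $\tau[h]$, where $h \in V$ is $\bbQ$-generic over $N$.
\end{definition}

\begin{lemma}\label{rank bound}
Let $Z \subseteq \cantor \times \cantor$ be $\Sigma^1_1(z)$ with Borel sections. Suppose $z \in N$ and every antichain of $\bbQ$ in $N$ is countable in $V$. If $C \subseteq \Gen(N,\bbQ,\tau)$ is Borel, then $Z \cap (C \times \cantor)$ is Borel.
\end{lemma}

\begin{proof}
Fix a $z$-recursive tree $T$ such that $(x,y) \notin Z$ if and only if $T^{x,y}$ is wellfounded. For $\omega \leq \beta < \omega_1$, say that $\beta$ \emph{bounds} $x$ if every wellfounded $T^{x,y}$ has rank less than $\beta$. The sections of $Z$ are Borel, so the boundedness theorem gives a bound for each $x$.

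Let $\vartheta(x,\beta)$ say that $\Coll(\omega,\beta)$ forces that $\beta$ bounds $x$. If $N'$ is an inner model containing $x$ and $z$, then $N' \models \vartheta(x,\beta)$ if and only if $\beta$ bounds $x$ in $V$. To see this, let $k$ be $\Coll(\omega,\beta)$-generic over $V$. Being a bound is $\Pi^1_2$ in $x$, $z$, and any code for $\beta$. So Shoenfield absoluteness applies between $N'[k]$ and $V[k]$, and between $V$ and $V[k]$. Homogeneity of the collapse finishes the claim.

Work in $N$. Let $O$ be the open set of $q \in \bbQ$ that force $\vartheta(\tau,\beta_q)$ for some infinite $\beta_q < \omega_1^V$. Let $\mathcal{A}$ be a maximal antichain of $O$. Then $\beta^* = \sup_{q \in \mathcal{A}} \beta_q$ is countable in $V$. Every generic $h \in V$ meets $O$ by the previous paragraph, so it meets $\mathcal{A}$. Hence $\beta^*$ bounds every $x \in C$. For such $x$, $(x,y) \notin Z$ if and only if $T^{x,y}$ is wellfounded of rank less than $\beta^*$. This is a Borel condition.
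\end{proof}

\begin{theorem}\label{meager null}
Let $I$ be the meager (respectively, null) ideal on $\cantor$. Let $\Lambda$ be any of $\SigB$, $\PiB$, and $\PiC$. Then $\Lambda \rightarrow_I \borel$ if and only if every $\bSigma^1_2$ set has the Baire property (respectively, is measurable).
\end{theorem}

\begin{proof}
Assume $\Lambda \rightarrow_I \borel$. There is a measure preserving homeomorphism between $\cantor$ and $\cantor \times \CG$. So Lemma \ref{recover}, with the Kuratowski--Ulam or Fubini theorem, gives $\Rect_1(I)$.

By uniformization, a $\bSigma^1_2$ set $S$ is the projection of a $\coanalytic$ set $Z$ whose sections have at most one element. If $Z \cap (C \times \cantor)$ is Borel, then so is its injective image $S \cap C$. Thus $S \cap C$ is Borel for a dense set of $C \in \bbP_I$. A maximal antichain of such sets is countable, and the complement of its union is in $I$. So $S$ is Borel modulo $I$.

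Conversely, by a theorem of Solovay (\cite{BJ}, Section 9.3), the regularity assumption implies that for each real $z$, all points outside some Borel set in $I$ are Cohen (respectively, random) over $L[z]$. Lemma \ref{rank bound} with $N = L[z]$ gives $\Rect(I)$.
\end{proof}

\section{Positive Answer for All Proper Ideals}\label{Positive Answer}

The necessity of $(\star)$ is proved first.

\begin{proposition}\label{necessity}
If $\Rect_1(I)$ holds for every proper $I$, then $(\star)$ holds. If it holds for every c.c.c.\ $I$, then every c.c.c.\ forcing in $\CP$ forces that $\omega_1$ is inaccessible to reals.
\end{proposition}

\begin{proof}
Suppose not. After restricting to a condition, some $\bbP \in \CP$ forces that $\dot Y = \cantor \cap L[\dot r]$ is uncountable, where $\dot r$ names a real. Let $\dot u$ name the set added by $\bbP * \bbA(\dot Y)$. Apply Fact \ref{two step} and Lemma \ref{absorb} to this iteration to obtain a proper $I$, which is c.c.c.\ if $\bbP$ is. Regard $\dot r$ and $\dot u$ as $\bbP_I$-names. Then $\bbP_I$ forces $\psi(\dot r, \dot u)$, where $\psi(r,u)$ is the $\Pi^1_2$ formula
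$$(\forall y \in \cantor)(y \in L[r] \Rightarrow u \cap k_y \text{ is finite}).$$
Write $\neg\psi$ as $(\exists w)\theta$ with $\theta$ a $\Pi^1_1$ formula.

By Fact \ref{idealized}, fix $B \in \bbP_I$ and a Borel $f$ with $B \forces f(\xgen) = (\dot r, \dot u)$. Let $Z$ be a $\coanalytic$ uniformization of $\{(x,w) : x \in B \wedge \theta(f(x),w)\}$. Choose $C \subseteq B$ in $\bbP_I$ such that $Z' = Z \cap (C \times \cantor)$ is Borel. The projection $C_1$ of $Z'$ is Borel. The statements
$$(\forall x \in C_1)(\exists w)((x,w) \in Z') \qquad \text{and} \qquad (\forall (x,w) \in Z')\,\theta(f(x),w)$$
persist to generic extensions by Shoenfield absoluteness. So if $C_1$ were a condition, it would force $\neg\psi(\dot r,\dot u)$. Therefore $C_0 = C \setminus C_1$ is in $\bbP_I$. Every element of the $\analytic$ set $S = f[C_0]$ satisfies $\psi$. This $\bPi^1_2$ fact also persists.

Force below $C_0$, and let $V[G][u]$ be the intermediate extension by $\bbP * \bbA(\dot Y)$. In it, $(r,u) \in S$. So in $V[G]$ some $a \in \bbA(Y)$ forces $(r,\dot u) \in S$. Work in $V[G]$. Take a countable $M \prec H_\Theta$ containing $a$, $r$, $Y$, and a code for $S$. Choose $y \in Y \setminus M$.

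No condition $(s,F) \in M$ has $y \in F$. So each such condition has an extension in $M$ that takes the value $1$ at a new point of $k_y$. Alternate these extensions with meeting the dense sets of $M$, starting from $a$. This produces a set $u'$ which is generic over $M$ and has infinite intersection with $k_y$. By Mostowski absoluteness $(r,u') \in S$. But $\psi(r,u')$ fails, a contradiction.
\end{proof}

Sufficiency is proved through a reflection principle. Relations on $\omega_1$ are coded by subsets of $\omega_1$ using G\"odel pairing, so that decoding commutes with restriction to $\alpha$ for club many $\alpha$. Write $A \oplus A' = \{2\xi : \xi \in A\} \cup \{2\xi + 1 : \xi \in A'\}$.

\begin{definition}
For a set of ordinals $A$, let $\varphi[A,\alpha]$ abbreviate $L[A \cap \alpha] \models \varphi(\alpha, A \cap \alpha)$. $\Refl$ states: if $A \subseteq \omega_1$, $\varphi$ is $\Pi_1$, and $\varphi[A,\omega_1]$ holds, then $\varphi[A,\alpha]$ holds for stationarily many $\alpha < \omega_1$.
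\end{definition}

\begin{definition}\label{witness tree}
Fix a $\Sigma_1$ formula $\sigma$ and a set of ordinals $A$. For infinite $\alpha$ with $\sigma[A,\alpha]$, let
$$\CM_\alpha = (L_\beta[A \cap \alpha], \in, \alpha, A \cap \alpha),$$
where $\beta > \alpha$ is least such that this structure satisfies $\mathsf{ZF}^- + \sigma(\alpha, A \cap \alpha)$. The last two entries are constants. Put $\xi \sqsubset \alpha$ if $\xi < \alpha$, and $\CM_\xi$ and $\CM_\alpha$ are defined and satisfy the same formulas with parameters less than $\xi$. This is a tree order.
\end{definition}

\begin{lemma}\label{tree lemma}
(i) Suppose $\sigma[A,\alpha]$ holds and $\alpha$ is regular uncountable in $L[A \cap \alpha]$. Then $\{\xi : \xi \sqsubset \alpha\}$ contains a club of $\alpha$ which belongs to $L[A \cap \alpha]$.

(ii) If $\alpha$ has uncountable cofinality and some $\sqsubset$-chain is cofinal in $\alpha$, then $\sigma[A,\alpha]$ holds.
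\end{lemma}

\begin{proof}
Structures of the form $\CM_\alpha$ are exactly the transitive models of one first order theory, since the minimality of $\beta$ is expressible. They have definable Skolem functions. The hull of the ordinals below $\alpha$ in $\CM_\alpha$ collapses to $\CM_\alpha$ itself. So every element of $\CM_\alpha$ is definable from parameters below $\alpha$. Thus $\xi \sqsubset \alpha$ gives a unique elementary embedding $\CM_\xi \rightarrow \CM_\alpha$ fixing the ordinals below $\xi$, and these embeddings commute.

For (i), work in $L[A \cap \alpha]$. For club many $\xi$, the hull of the ordinals below $\xi$ in $\CM_\alpha$ meets $\alpha$ in $\xi$. Its collapse is then $\CM_\xi$.

For (ii), the direct limit along the chain is wellfounded, because $\alpha$ has uncountable cofinality. In its transitive collapse the two constants are $\alpha$ and $A \cap \alpha$. So it is a level of $L[A \cap \alpha]$ satisfying $\sigma(\alpha, A \cap \alpha)$.
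\end{proof}

\begin{fact}[\cite{JensenSolovay}]\label{coding}
Suppose $A \subseteq \omega_1$ and, for club many $\alpha$, $\alpha$ is not regular uncountable in $L[A \cap \alpha]$. Then a c.c.c.\ forcing of size at most $\aleph_1$ adds a real $u$ with $\omega_1^{L[u]} = \omega_1$.
\end{fact}

\begin{proof}
Let $D$ be such a club, consisting of limit ordinals. Define $A'$ by copying $A$ onto the even ordinals. For each $\delta \in D \cup \{0\}$, use the odd ordinals in $[\delta, \delta + \omega)$ to code a wellordering of $\omega$ whose type is the next element of $D$.

Then every $\alpha < \omega_1$ is countable in $L[A' \cap \alpha]$. Indeed, a least counterexample would be $\omega_1^{L[A' \cap \alpha]}$. It would be regular uncountable in $L[A \cap \alpha]$, and so outside $D$. Then the code placed after the largest element of $(D \cup \{0\}) \cap \alpha$ would make it countable.

Let $y_\alpha$ be the least real of $L[A' \cap \alpha]$ different from all $y_\xi$ with $\xi < \alpha$. Force with $\bbA(\{y_\alpha : \alpha \in A'\})$. In $L[u]$ one recovers $A' \cap \alpha$ and $y_\alpha$ by recursion on $\alpha$. So $L[u]$ has uncountably many reals.
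\end{proof}

The next result is a relativized form of an argument from \cite{HarringtonShelah}.

\begin{proposition}\label{reflection}
If every c.c.c.\ forcing in $\CP$ forces that $\omega_1$ is inaccessible to reals, then $\Refl$ holds.
\end{proposition}

\begin{proof}
Otherwise there are $A$ and a $\Sigma_1$ formula $\sigma$ such that $\sigma[A,\omega_1]$ fails but $\sigma[A,\alpha]$ holds for club many $\alpha$. By Lemma \ref{tree lemma}(ii), the tree $\sqsubset$ below $\omega_1$ has no uncountable chain. By \cite{BMR}, the finite partial maps from such a tree to $\omega$ which are injective on chains form a c.c.c.\ forcing. Let $F$ be the generic map, and let $A'$ code $A$ and $F$.

For club many $\alpha$, $\sigma[A,\alpha]$ holds and $L[A' \cap \alpha]$ contains $A \cap \alpha$ and $F \res \alpha$. Such an $\alpha$ is not regular uncountable in $L[A' \cap \alpha]$. If it were, Lemma \ref{tree lemma}(i) would give a cofinal chain in that model, and $F \res \alpha$ would inject this chain into $\omega$. Facts \ref{coding} and \ref{two step} now contradict the hypothesis.
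\end{proof}

The plan is to reflect the $\Pi_1$ statement that a $\bbP_I$-generic filter is generic. The reflected forcing must belong to the ground model. Without $\mathsf{CH}$ this is not automatic, and it is arranged by the following version of Neeman's decorated side conditions \cite{Neeman}.

\begin{definition}
A condition in $\bbC$ is a function $c$ whose domain is a finite $\in$-chain of countable transitive sets. Its values are finite subsets of $\HC$, and $c(N) \subseteq N'$ whenever $N \in N'$ are both in $\dom(c)$. Put $c' \leq c$ if $\dom(c) \subseteq \dom(c')$ and $c(N) \subseteq c'(N)$ for all $N \in \dom(c)$.
\end{definition}

\begin{lemma}\label{chain forcing}
If $\bbP \in \CP$, then $\bbP \times \bbC \in \CP$. The forcing $\bbC$ adds a continuous increasing sequence $\langle N_\alpha : \alpha < \omega_1\rangle$ of transitive elements of $\HC^V$ whose union is $\HC^V$.
\end{lemma}

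\begin{proof}
Note that $|\bbC| = \cont$. Let $M \prec H_\Theta$ be countable with $\bbP, (p,c) \in M$. Let $q \leq p$ be $(M,\bbP)$-generic, and let $c^* = c \cup \{(M \cap \HC, \emptyset)\}$. To see that $(q,c^*)$ is generic for $M$, let $(q',c') \leq (q,c^*)$ and let $D \in M$ be dense.

The restriction $c_0 = c' \res M$ belongs to $M$. Every $c_1 \leq c_0$ in $M$ is compatible with $c'$, since $c_1 \cup (c' \setminus c_0)$ is a common extension. The set $\{p_1 : (\exists c_1 \leq c_0)((p_1,c_1) \in D)\}$ is dense and lies in $M$. So it has an element $p_1 \in M$ compatible with $q'$. A witness $c_1 \in M$ gives $(p_1,c_1) \in D \cap M$ compatible with $(q',c')$. This proves properness.

Let $\langle N_\alpha \rangle$ enumerate, in $\in$-increasing order, the sets in the domains of the conditions of a generic filter $H$. By density their union is $\HC^V$. Proper initial segments are countable and $\omega_1$ is preserved, so the length is $\omega_1$.

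Let $\alpha$ be a limit and $x \in N_\alpha$. Take $c \in H$ whose domain contains $N_\alpha$ and an earlier set. Any $c' \leq c$ can be extended by adding $x$ to its value at the immediate predecessor of $N_\alpha$ in $\dom(c')$. So some condition in $H$ has $x$ in its value at some $N_\xi$ with $\xi < \alpha$. Then $x \in N_{\xi + 1}$, which proves continuity.
\end{proof}

\begin{definition}
Let $N$ be an inner model in which $\omega_1^V$ is inaccessible. A real is \emph{small generic} over $N$ if it lies in a generic extension of $N$ by some $\bbQ \in N$ with $|\bbQ|^N < \omega_1^V$.
\end{definition}

\begin{lemma}\label{small generic}
Suppose $I$ is proper and $B \in \bbP_I$ forces that $\xgen$ is small generic over $N$. Then there are $\bbQ, \tau \in N$ with $|\bbQ|^N < \omega_1$, and $C \subseteq B$ in $\bbP_I$, such that $C \subseteq \Gen(N,\bbQ,\tau)$.
\end{lemma}

\begin{proof}
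Shrink $B$ so that it forces $\xgen \in \Gen(N,\bbQ,\tau)$ for fixed $\bbQ$ and $\tau$. Since $N$ has only countably many subsets of $\bbQ$, the $N$-generic filters form a Borel set. So $\Gen(N,\bbQ,\tau)$ is $\analytic$, with a code that keeps its meaning in generic extensions. Take a countable $M \prec H_\Theta$ containing this code, $B$, and $\bbP_I$. Let $C$ be the set of $M$-generic points of $B$. Then $C \in \bbP_I$ by Fact \ref{idealized}, and $C \subseteq \Gen(N,\bbQ,\tau)$ by Mostowski absoluteness.
\end{proof}

\begin{theorem}\label{characterization}
The following are equivalent.

(i) $\SigB \rightarrow_I \borel$ for every proper $I$.

(ii) $\PiB \rightarrow_I \borel$ for every proper $I$.

(iii) $\PiC \rightarrow_I \borel$ for every proper $I$.

(iv) $\Rect(I)$ holds for every proper $I$.

(v) For every proper $I$, $\bbP_I$ forces that $\omega_1$ is inaccessible to reals.

(vi) $(\star)$ holds.
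\end{theorem}

\begin{proof}
Statement (iv) implies (i) and (ii), and (ii) implies (iii). Each of (i) and (iii) implies (vi) by Propositions \ref{transfer} and \ref{necessity}. Since $|\bbP_I| \leq \cont$, Lemma \ref{absorb} shows that (v) and (vi) are equivalent. It remains to derive (iv) from (vi).

Let $I$ be a proper ideal on $\cantor$, let $B \in \bbP_I$, and let $Z$ be $\Sigma^1_1(z)$ with Borel sections. By choosing Borel codes, identify $\bbP_I$ with a forcing $P \subseteq \HC$. Let $d \in \HC$ send each $s \in {}^{<\omega}2$ whose basic open set is not in $I$ to the corresponding element of $P$. Fix a wellordering $\lhd$ of $\HC$, and let $\mathfrak{A} = (\HC, \in, \lhd, P, \leq_P)$.

Let $G \times H$ be $P \times \bbC$-generic with $B \in G$. By Lemma \ref{chain forcing}, Fact \ref{two step}, and Proposition \ref{reflection}, $\Refl$ holds in $V[G \times H]$. In $V[H]$ fix a bijection $e : \omega_1 \rightarrow \HC^V$, and let $A_0 \subseteq \omega_1$ code the pullback of $\mathfrak{A}$ by $e$. Let $A_1 = e^{-1}[G]$.

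Since $G$ is generic over $V[H]$, the set $A_1$ meets every dense subset in $L[A_0]$ of the forcing coded in $A_0$. This is a $\Pi_1$ statement about $\omega_1$ and $A_0 \oplus A_1$. By $\Refl$, it reflects to some $\alpha$ with the following properties, each of which holds on a club: $\alpha$ is closed under pairing, $e[\alpha] = N_\alpha$, $z,d \in N_\alpha$, and $G \cap N_\alpha$ is a filter on $P \cap N_\alpha$.

Since $N_\alpha$ is transitive, $e \res \alpha$ is the Mostowski collapse of the structure coded by $A_0 \cap \alpha$. So $e \res \alpha$ and $\mathfrak{A} \res N_\alpha$ belong to $L[A_0 \cap \alpha]$, and $G \cap N_\alpha$ is $(P \cap N_\alpha)$-generic over that model. The structure $\mathfrak{A} \res N_\alpha$ also belongs to $V$ and is countable there. Let $a \subseteq \omega_1$ be the bounded set coding its copy on the order type of $(N_\alpha, \lhd)$. Then $a \in V \cap L[A_0 \cap \alpha]$, and $L[a]$ contains $\mathfrak{A} \res N_\alpha$, $z$, and $d$.

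Hence $G \cap N_\alpha$ is generic over $L[a]$. The generic point is $\bigcup\{s : d(s) \in G \cap N_\alpha\}$, so in $V[G]$ it is small generic over $L[a]$. Some condition below $B$ forces this. Lemmas \ref{small generic} and \ref{rank bound}, applied in $V$ with $N = L[a]$, give the required $C$.
\end{proof}

\begin{remark}
The theorems of Chan and Drucker follow. If every set in $H_{\cont^+}$ has a sharp, then lifting elementary embeddings shows that every real added by a forcing of size at most $\cont$ has a sharp. This gives $(\star)$.
\end{remark}

\section{Strength of the Positive Answer}\label{Lower Bound}

Let $\kappa$ be regular uncountable and $x \in H_{\kappa^+}$. Fix a surjection $e : \kappa \rightarrow \mathrm{tc}(\{x\})$ with $e(0) = x$. The relation $\{(\xi,\zeta) : e(\xi) \in e(\zeta)\}$, viewed as a subset of $\kappa$, is a \emph{code} for $x$. Let $x|_\alpha$ be the image of $x$ under the Mostowski collapse of $e[\alpha]$. Thus $x|_\kappa = x$. Modulo a club, the sequence $\langle x|_\alpha : \alpha < \kappa\rangle$ does not depend on $e$. If $e \in M \prec H_\Theta$ and $M \cap \kappa = \alpha$, then the transitive collapse of $M$ sends $x$ to $x|_\alpha$.

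Let $\SCRL_\kappa$ be the set of $\SCRL_{\infty\omega}$ formulas of set theory, with parameters and with finitely many free variables, which belong to $H_{\kappa^+}$. Considering such $M$ shows that, for club many $\alpha$, $\Phi|_\alpha$ is a formula and
$$(\neg\Phi)|_\alpha = \neg(\Phi|_\alpha), \qquad (\exists v\, \Phi)|_\alpha = \exists v\, (\Phi|_\alpha), \qquad \Big(\bigvee_{i < \kappa} \Phi_i\Big)\Big|_\alpha = \bigvee_{i < \alpha} \Phi_i|_\alpha.$$

\begin{definition}\label{greatly indescribable}
An inaccessible cardinal $\kappa$ is \emph{greatly indescribable} if, for every sentence $\Phi \in \SCRL_\kappa$ true in $H_{\kappa^+}$, the set $\{\alpha < \kappa : H_{\alpha^+} \models \Phi|_\alpha\}$ is stationary.
\end{definition}

This way of restricting long formulas follows Cody \cite{Cody}, who uses it to define $\Pi^1_\xi$-indescribability for $\xi < \kappa^+$. A greatly indescribable cardinal is $\Pi^1_n$-indescribable for every $n$. On the other hand, $H_{\kappa^+} \models \Phi$ is uniformly $\Delta^2_1$ over $V_\kappa$ in a code for $\Phi$. So every $\Pi^2_1$-indescribable cardinal is greatly indescribable.

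\begin{definition}
A club $D \subseteq \omega_1$ is \emph{fast over} $L[A]$ if $D \setminus C$ is bounded for every club $C \subseteq \omega_1$ in $L[A]$.
\end{definition}

The lower bound rests on a dichotomy. If fast clubs are missing, then reshaping is proper. If they exist, then they amplify $\Refl$ to great indescribability.

\begin{lemma}\label{reshaping}
Suppose $A \subseteq \omega_1$ and no club is fast over $L[A]$. Suppose also that for large $\Theta$, club many countable $M \prec H_\Theta$ satisfy $\ot(M \cap \mathrm{ON}) < (\delta_M^+)^L$. Then $(\star)$ fails.
\end{lemma}

\begin{proof}
Let $\bbS$ consist of the functions $p : \delta \rightarrow 2$, with $\delta$ a countable limit ordinal, such that no $\alpha \leq \delta$ is regular uncountable in $L[A \cap \alpha, p \res \alpha]$. Order $\bbS$ by extension. A condition with domain $\delta$ extends to any countable limit $\xi > \delta$, with arbitrary prescribed values at the limit ordinals in $[\delta,\xi)$. For this, use the successor ordinals in $[\delta,\delta + \omega)$ to code a wellordering of $\omega$ of type $\xi$. Since $|\bbS| = \cont$, Facts \ref{coding} and \ref{two step} show that it suffices to prove that $\bbS$ is proper.

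Let $M$ be as in the hypothesis, containing $A$ and a condition $p_0$. Let $\delta = \delta_M$ and $o = \ot(M \cap \mathrm{ON})$. List the dense subsets of $\bbS$ in $M$ as $\langle O_n : n \in \omega\rangle$. If $p_{n+1} \leq p_n$ is chosen in $O_n \cap M$ for each $n$, then $q = \bigcup_n p_n$ has domain $\delta$. It is an $(M,\bbS)$-generic condition, provided $\delta$ is not regular uncountable in $L[A \cap \delta, q]$. So assume $\delta$ is regular uncountable in $L[A \cap \delta]$.

For every club $C \in M \cap L[A]$, the set $C \cap \delta$ lies in $L_o[A \cap \delta]$, which has size $\delta$ in $L[A \cap \delta]$. A diagonal intersection gives a club $b \subseteq \delta$ of limit ordinals in $L[A \cap \delta]$ such that $b \setminus C$ is bounded in $\delta$ for all these $C$. Then for every club $D \in M$, the set $(D \cap \delta) \setminus b$ is unbounded in $\delta$. Otherwise $M$ would satisfy that $D$ is fast over $L[A]$.

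Given $p_n$, let $\gamma_n = \min(b \setminus \dom(p_n))$. Inside $M$, choose for each limit $\xi > \gamma_n$ an extension $p^\xi \in O_n$ of $p_n$ with domain at least $\xi$, taking the value $1$ at $\gamma_n$ and $0$ at all other limit ordinals in $[\dom(p_n),\xi)$. Let $D \in M$ be the club of limits of limit ordinals above $\gamma_n$ that are closed under $\xi \mapsto \dom(p^\xi)$. Pick $\varepsilon \in (D \cap \delta) \setminus b$. Since $b$ is closed, there is a limit $\xi$ with $\gamma_n < \xi < \varepsilon$ and $b \cap [\xi,\varepsilon) = \emptyset$. Let $p_{n+1} = p^\xi$.

Now $\{\gamma \in b \setminus \dom(p_0) : q(\gamma) = 1\} = \{\gamma_n : n \in \omega\}$. So $\delta$ has countable cofinality in $L[A \cap \delta, q]$.
\end{proof}

\begin{lemma}\label{amplify}
Suppose $\kappa = \omega_1$ is inaccessible in $L$, $\Refl$ holds, and for each $A \subseteq \kappa$ some club is fast over $L[A]$. Then $\kappa$ is greatly indescribable in $L$.
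\end{lemma}

\begin{proof}
Let $\CF$ be the filter generated by the clubs and the sets $\{\alpha < \kappa : \varphi[A,\alpha]\}$, where $\varphi$ is $\Pi_1$ and $\varphi[A,\kappa]$ holds. A sequence $\langle (A_i,\varphi_i) : i < \kappa\rangle$ can be coded by one set $A$, and ``$\varphi_i[A_i,\alpha]$ for all $i < \alpha$'' is $\Pi_1$ in $\alpha$ and $A \cap \alpha$. So $\CF$ is closed under diagonal intersections, and by $\Refl$ all its members are stationary. Say that a property holds for \emph{almost all} $\alpha$ if it holds at $\alpha = \kappa$ and on a set in $\CF$.

Write $H^\alpha = (H_{\alpha^+})^L$. Call $\Phi \in (\SCRL_\kappa)^L$ \emph{tame} if there are $A \subseteq \kappa$ and a $\Sigma_1$ formula $\sigma$ such that, for almost all $\alpha$ and every finite assignment $t \in H^\alpha$ covering the free variables of $\Phi$,
\begin{equation}\label{tame}
H^\alpha \models \Phi|_\alpha(t) \quad \Leftrightarrow \quad L[A \cap \alpha] \models \sigma(\alpha, A \cap \alpha, t).
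\end{equation}
It will be shown by induction that every formula is tame.

If $\Phi$ is atomic, let $A$ be a code for $\Phi$. Then $\Phi|_\alpha$ is obtained from $A \cap \alpha$ by a Mostowski collapse, which is $\Sigma_1$. Existential quantification preserves tameness because ``$v \in H^\alpha$'' is $\Sigma_1$ in $\alpha$. For $\bigvee_{i < \kappa} \Phi_i$, code witnesses $(A_i,\sigma_i)$ for the $\Phi_i$ into one set. Use the $\Sigma_1$ formula ``for some $i < \alpha$, some level of $L[A_i \cap \alpha]$ satisfies $\sigma_i(\alpha, A_i \cap \alpha, t)$''. This works on a diagonal intersection of sets in $\CF$.

For negation, suppose $(A,\sigma)$ witnesses \eqref{tame} for $\Phi$. Let $D$ be a club of limit ordinals that is fast over $L[A]$. Let $\sigma'(\alpha, Y \oplus X)$ be the $\Sigma_1$ formula ``$X$ codes a set $t$, and $L[Y] \models \sigma(\alpha,Y,t)$''. For $X \subseteq \alpha$, apply Definition \ref{witness tree} to $\sigma'$ and $A \oplus X$. Let $\chi(\alpha,X)$ say:
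\begin{quote}
for some $\gamma < \alpha$, the structures $\CM_\xi$ for $\xi \in D \cap [\gamma,\alpha)$ are defined and have height less than $\alpha$, and $D \cap [\gamma,\alpha)$ is a $\sqsubset$-chain.
\end{quote}
This concerns only the structures $L_\beta[(A \oplus X) \cap \xi]$ with $\xi < \beta < \alpha$. So it is $\Delta_1$ in $\alpha$, $A \cap \alpha$, $D \cap \alpha$, and $X$. The claim is that for almost all $\alpha$ and all $X \subseteq \alpha$ in $L$,
\begin{equation}\label{flip}
\sigma'[A \oplus X, \alpha] \quad \Leftrightarrow \quad \chi(\alpha,X).
\end{equation}

At $\alpha = \kappa$, the forward implication follows from Lemma \ref{tree lemma}(i), since $L[A \oplus X] = L[A]$ and $D$ is fast. The assertion that this implication holds for all $X \subseteq \alpha$ in $L$ is $\Pi_1$ in $\alpha$ and $(A \oplus D) \cap \alpha$. So it holds for almost all $\alpha$. Also, almost all $\alpha$ are limit points of $D$ and are regular uncountable in $L[(A \oplus D) \cap \alpha]$, the latter being a $\Pi_1$ property. For these $\alpha$, Lemma \ref{tree lemma}(ii), applied inside that model, gives the reverse implication. This proves \eqref{flip}.

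By \eqref{tame} and \eqref{flip}, for almost all $\alpha$, $H^\alpha \models \neg\Phi|_\alpha(t)$ if and only if some code $X \subseteq \alpha$ for $t$ in $L$ satisfies $\neg\chi(\alpha,X)$. This is $\Sigma_1$ in $\alpha$, $(A \oplus D) \cap \alpha$, and $t$. So $\neg\Phi$ is tame.

Finally, let $\Phi$ be a sentence true in $H^\kappa$, and let $(A,\sigma)$ witness that $\neg\Phi$ is tame. The $\Pi_1$ formula $\neg\sigma(\alpha, A \cap \alpha, \emptyset)$ holds in $L[A \cap \alpha]$ at $\alpha = \kappa$, and so for almost all $\alpha$. Hence the constructible set $\{\alpha < \kappa : H^\alpha \models \Phi|_\alpha\}$ is stationary in $V$, and therefore in $L$.
\end{proof}

\begin{theorem}\label{lower bound}
If $(\star)$ holds, then $\omega_1$ is greatly indescribable in $L$.
\end{theorem}

\begin{proof}
By $(\star)$, $\kappa = \omega_1$ is inaccessible in $L$. Suppose $\Phi$ is true in $(H_{\kappa^+})^L$, but $\Phi|_\alpha$ is false in $(H_{\alpha^+})^L$ for all $\alpha$ in a club $D$. Let $M \prec H_\Theta$ be countable and contain $\Phi$, $D$, and the surjection used to define the $\Phi|_\alpha$. Let $\delta = \delta_M$ and $o = \ot(M \cap \mathrm{ON})$.

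The collapse of $M$ sends $(\kappa^+)^L$ to $\mu = (\delta^+)^{L_o}$, and $L_\mu \models \Phi|_\delta$ by elementarity. If $o \geq (\delta^+)^L$, then $\mu = (\delta^+)^L$, contradicting $\delta \in D$. So $o < (\delta^+)^L$ for all such $M$. By Lemma \ref{reshaping}, there is a fast club over $L[A]$ for every $A \subseteq \omega_1$. By Proposition \ref{reflection} and Lemma \ref{amplify}, $\kappa$ is greatly indescribable in $L$, contrary to the choice of $\Phi$.
\end{proof}

\section{Consistency of the Positive Answer}\label{Upper Bound}

In this section, $\kappa$ is inaccessible in a ground model $W$, and $G$ is $\Coll(\omega,{<}\kappa)$-generic over $W$. Let $G_\alpha = G \cap \Coll(\omega,{<}\alpha)$. Recall from \cite{Solovay} that $W[G]$ is a $\Coll(\omega,{<}\kappa)$-extension of $W[a]$ for every bounded $a \subseteq \kappa$ in $W[G]$, and that this forcing is weakly homogeneous.

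\begin{lemma}\label{solovay lemma}
Let $V$ be $W[G]$, or a generic extension of it with the same reals, and work in $V$. Let $I$ be a proper ideal on $\cantor$. Suppose that for each real $z$, $\bbP_I$ forces that $\xgen$ is small generic over $W[a]$ for some bounded $a \subseteq \kappa$ in $V$ with $z \in W[a]$. Then for every $B \in \bbP_I$ and every $Z \subseteq \cantor \times \cantor$ in $L(\bbR)$ with Borel sections, there is $C \subseteq B$ in $\bbP_I$ with $Z \cap (C \times \cantor)$ Borel.
\end{lemma}

\begin{proof}
Let $Z$ be definable in $L(\bbR)$ from ordinals and a real $z$. By Lemma \ref{small generic}, there are $N = W[a]$ containing $z$, $\bbQ,\tau \in N$ with $|\bbQ|^N < \kappa$, and $C \subseteq B \cap \Gen(N,\bbQ,\tau)$ in $\bbP_I$. Let $\varphi(x,c)$ say that $\Coll(\omega,{<}\kappa)$ forces that $c$ is a Borel code for $Z_x$, where $Z$ is given by its definition. By homogeneity, an extension of $N$ inside $W[G]$ by a forcing of size less than $\kappa$ satisfies $\varphi(x,c)$ exactly when $c$ really codes $Z_x$.

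Work in $N$. Let $O$ be the set of $q \in \bbQ$ for which there are $\beta_q < \kappa$ and a $\bbQ \times \Coll(\omega,\beta_q)$-name $\dot c_q$ with $(q,1) \forces \varphi(\tau,\dot c_q)$. Fix such witnesses. Every $N$-generic $h \in V$ meets $O$. Indeed, a code for $Z_{\tau[h]}$ appears in a $\Coll(\omega,\beta)$-extension of $N[h]$ for some $\beta < \kappa$, and by homogeneity the trivial condition forces that there is a $c$ with $\varphi(\tau[h],c)$.

In $V$, let $R$ consist of the pairs $(\tau[h], \dot c_q[h \times k])$, where $q \in O \cap h$ and $h \times k$ is $\bbQ \times \Coll(\omega,\beta_q)$-generic over $N$. Only countably many conditions and dense sets are involved, so $R$ is $\analytic$. If $(x,c) \in R$, then $c$ codes $Z_x$. Each $x \in C$ occurs in such a pair. So $Z \cap (C \times \cantor)$ and its complement in $C \times \cantor$ are both $\analytic$.
\end{proof}

\begin{theorem}\label{ccc equiconsistency}
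Let $\Lambda$ be any of $\SigB$, $\PiB$, and $\PiC$. The statement that $\Lambda \rightarrow_I \borel$ for all c.c.c.\ $I$ is equiconsistent with a weakly compact cardinal.
\end{theorem}

\begin{proof}
By Propositions \ref{transfer}, \ref{necessity}, and \ref{reflection}, the statement implies that $\omega_1$ is inaccessible in $L$ and that $\Refl$ holds. Applied to sets $A \in L$, $\Refl$ shows that $\omega_1$ is $\Pi^1_1$-indescribable in $L$.

The converse uses a theorem of Kunen (\cite{HamkinsWoodin}, Lemma 5.3), as Chan did for $\PiC$. It says that if $\kappa$ is weakly compact, then every real added by a $\kappa$-c.c.\ forcing lies in an extension by a forcing of size less than $\kappa$. Let $\kappa$ be weakly compact in $W$, let $z \in W[G]$ be a real, and let $I$ be c.c.c.\ in $W[G]$. Then $\kappa$ is weakly compact in $W[z]$, and a $\bbP_I$-extension of $W[G]$ is a $\kappa$-c.c.\ extension of $W[z]$. So $\xgen$ is forced to be small generic over $W[z]$, and Lemma \ref{solovay lemma} applies.
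\end{proof}

For proper ideals the collapse alone does not suffice (Remark \ref{collapse not enough}). It will be followed by an iteration of localization forcings on $\omega_1$. Say that $g$ \emph{catches} a function $f$ with domain $\alpha$ if $f \res \xi \in g(\xi)$ for all sufficiently large $\xi < \alpha$.

\begin{definition}\label{iteration}
Assume $\mathsf{CH}$. Define $\bbK_\nu$ by recursion on $\nu \leq \omega_2$.

A \emph{function name} over $\bbK_\mu$ is a set $\dot f \subseteq \omega_1 \times \omega_1 \times \bbK_\mu$ of size $\aleph_1$ with the following property. For each $\xi < \omega_1$, the conditions $p$ occurring in triples $(\xi,\zeta,p) \in \dot f$ form a maximal antichain, and each occurs with a single $\zeta$. Such a $p$ forces $\dot f(\xi) = \zeta$.

A condition $p \in \bbK_\nu$ is a function on a countable subset of $\nu$, with $p(\mu) = (s^p_\mu, F^p_\mu)$. Here $s^p_\mu$ is a function on a countable ordinal, each $s^p_\mu(\xi)$ is a countable subset of ${}^\xi\omega_1$, and $F^p_\mu$ is a countable set of function names over $\bbK_\mu$. Put $q \leq_\nu p$ if $\dom(p) \subseteq \dom(q)$ and, for each $\mu \in \dom(p)$, one has $s^p_\mu \subseteq s^q_\mu$, $F^p_\mu \subseteq F^q_\mu$, and
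$$q \res \mu \forces_{\bbK_\mu} \dot f \res \xi \in s^q_\mu(\xi) \quad \text{for all } \dot f \in F^p_\mu \text{ and } \xi \in \dom(s^q_\mu) \setminus \dom(s^p_\mu).$$
For a generic $K \subseteq \bbK_\nu$ and $\mu < \nu$, let $K_\mu = K \cap \bbK_\mu$ and $g_\mu = \bigcup_{p \in K} s^p_\mu$.
\end{definition}

\begin{lemma}\label{iteration properties}
Assume $\mathsf{CH}$.

(i) $\bbK_\nu$ is $\sigma$-closed and $\aleph_2$-c.c., and $\bbK_\mu$ is a complete suborder of it for $\mu < \nu$.

(ii) $g_\mu$ catches every function $\omega_1 \rightarrow \omega_1$ in the extension by $K_\mu$.

(iii) Let $U_\nu = \{(\mu,q,p) : \mu < \nu \wedge q \leq_\mu p\}$. There is a fixed first order formula $\psi$ such that for $\nu < \omega_2$, $q \leq_\nu p$ if and only if $(H_{\omega_2}, \in, U_\nu) \models \psi(\nu,q,p)$.
\end{lemma}

\begin{proof}
(i) By induction on $\nu$, the coordinatewise union of a descending $\omega$-sequence is a lower bound. If $r \leq_\mu p \res \mu$, then $r \cup (p \res [\mu,\nu))$ extends both $r$ and $p$, which gives completeness. If $s^p_\mu = s^q_\mu$ for all $\mu \in \dom(p) \cap \dom(q)$, then the coordinatewise union extends both $p$ and $q$. The chain condition follows from $\mathsf{CH}$ and the $\Delta$-system lemma.

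(ii) By the chain condition, each such function has a function name, and this name can be added to $F^p_\mu$. To lengthen $s^p_\mu$ to a given countable ordinal $\xi$, first use $\sigma$-closure to extend $p \res \mu$ so that it decides $\dot f \res \xi$ for all $\dot f \in F^p_\mu$.

(iii) Conditions and function names belong to $H_{\omega_2}$. Being a maximal antichain of $\bbK_\mu$ is first order in $\leq_\mu$. So is the forcing statement in Definition \ref{iteration}. By $\sigma$-closure, it says that densely many conditions below $q \res \mu$ decide all of $\dot f \res \xi$, with a result in $s^q_\mu(\xi)$.
\end{proof}

Define this iteration in $W[G]$, where $\mathsf{CH}$ holds and $\omega_2 = \kappa^+$. For $\nu < \kappa^+$, the set $U_\nu$ is defined over $H_{\omega_2}^{W[G]}$ by a formula of $(\SCRL_\kappa)^W$, namely
$$\Psi_\nu(v) = \bigvee_{\mu < \nu} (\exists q)(\exists p)\big(v = (\mu,q,p) \wedge \psi^{\Psi_\mu}(\mu,q,p)\big).$$
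Here $\psi^{\Psi_\mu}$ is $\psi$ with $\Psi_\mu$ substituted for its predicate symbol. This is what allows great indescribability to reflect the initial segments of the iteration.

\begin{lemma}\label{embedding}
Let $\kappa$ be greatly indescribable in $W$. Let $U$ be defined over $H_{\omega_2}^{W[G]}$ by some $\Psi \in (\SCRL_\kappa)^W$, and let $x \in H_{\omega_2}^{W[G]}$. Then in $W[G]$ there are an $\alpha < \kappa$ inaccessible in $W$, a set $\bar U \in W[G_\alpha]$, a countable transitive $N$ with
$$(N, \in, \bar U \cap N) \prec (H_{\omega_2}^{W[G_\alpha]}, \in, \bar U),$$
and an elementary $\pi : (N, \in, \bar U \cap N) \rightarrow (H_{\omega_2}^{W[G]}, \in, U)$ with $x \in \ran(\pi)$.
\end{lemma}

\begin{proof}
Work in $W$. Every element of $H_{\omega_2}^{W[G]}$ has a name in $H_{\kappa^+}$. Let $\dot x$ be one for $x$. Let $\dot U$ be the set of pairs $(\tau,c)$, where $\tau \in H_{\kappa^+}$ is a name and $c \in \Coll(\omega,{<}\kappa)$ forces that $H_{\omega_2} \models \Psi(\tau)$. Induction on $\Psi$, using the usual forcing clauses for $\neg$, $\bigwedge$, and $\forall$, shows that $\dot U$ is defined over $H_{\kappa^+}$ by some $\Psi' \in \SCRL_\kappa$.

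Take a transitive elementary substructure $N^*$ of $(H_{\kappa^+}, \in, \dot U)$ of size $\kappa$ containing $\dot x$. Let $\Phi \in \SCRL_\kappa$ be the conjunction of its elementary diagram, with $\Psi'$ substituted for the predicate symbol. Then $H_{\kappa^+} \models \Phi$. Choose $M \prec H_\Theta$ containing these objects, such that $M \cap \kappa = \alpha < \kappa$, the collapse of $M$ sends $\Phi$ to $\Phi|_\alpha$, and $H_{\alpha^+} \models \Phi|_\alpha$.

Let $N_0$ be the image of the structure $N^*$ under this collapse, and let $\pi_0 : N_0 \rightarrow N^*$ be the restriction of the inverse map. Then $\Phi|_\alpha$ is the conjunction of the elementary diagram of $N_0$, with $\Psi'|_\alpha$ substituted. So $N_0 \prec (H_{\alpha^+}, \in, \dot U')$, where $\dot U'$ is defined by $\Psi'|_\alpha$. Also $\pi_0$ is elementary, $\pi_0(\alpha) = \kappa$, and $\pi_0$ fixes the ordinals below $\alpha$. In particular $\alpha$ is inaccessible.

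The structures $(H_{\alpha^+}, \in, \dot U')$ and $(H_{\kappa^+}, \in, \dot U)$ contain their respective L\'evy collapses as elements. Their forcing relations for each first order formula, including formulas that mention the predicate, have the same definition. Since $\pi_0[G_\alpha] = G_\alpha \subseteq G$, both the inclusion and $\pi_0$ lift to the generic extensions. Put $N = N_0[G_\alpha]$, $\bar U = \dot U'[G_\alpha]$, and $\pi(\tau[G_\alpha]) = \pi_0(\tau)[G]$.
\end{proof}

From now on, $\kappa$ is greatly indescribable in $W$, $K$ is $\bbK_{\omega_2}$-generic over $W[G]$, and $V = W[G][K]$. Then $V$ and $W[G]$ have the same reals, and $\mathsf{CH}$ holds in $V$. The next lemma says that each $g_\nu$ is large in one sense and small in another. The second property resembles the capturing by countable models studied by Ishiu and Moore \cite{IshiuMoore}.

\begin{lemma}\label{large and small}
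In $V$, for each $A \subseteq \omega_1$ there is a function $g$ on $\omega_1$ such that the following sets are stationary:

(i) the set $S$ of $\alpha < \omega_1$ such that $g$ catches every $f : \alpha \rightarrow \alpha$ in $W[A \cap \alpha]$;

(ii) the set $\mathcal{S}$ of countable $M \prec H_{\omega_2}$ such that $g(\delta_M) \subseteq \{f \res \delta_M : f \in M \cap {}^{\omega_1}\omega_1\}$.
\end{lemma}

\begin{proof}
By the chain condition, the characteristic function of $A$ has a function name $\dot A$ over $\bbK_\nu$ for some $\nu < \omega_2$. Let $g = g_\nu$. Work in $W[G]$.

(i) Let $p$ be a condition and $\dot c$ a function name over $\bbK_{\omega_2}$. It suffices to find $q \leq p$ forcing that some element of $S$ is closed under $\dot c$. Choose $\eta$ with $\nu < \eta < \omega_2$ such that $p \in \bbK_\eta$ and $\dot c$ is a name over $\bbK_\eta$. Apply Lemma \ref{embedding} to $U_{\eta + 1}$ and $(p, \dot A, \dot c, \nu, \eta)$, and denote preimages under $\pi$ by bars.

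By elementarity, $\bar U$ obeys the recursion of Lemma \ref{iteration properties}(iii) over $H_{\omega_2}^{W[G_\alpha]}$. So it describes the iteration $\langle \bar\bbK_\mu : \mu \leq \bar\eta\rangle$ as defined in $W[G_\alpha]$, where $\omega_1 = \alpha$. This model has fewer than $\kappa$ subsets of $\bar\bbK_{\bar\eta}$. Hence in $W[G]$ there is a $\bar\bbK_{\bar\eta}$-generic filter $\bar K$ over $W[G_\alpha]$ containing $\bar p$.

Consider a dense open subset of $\bar\bbK_{\bar\eta}$ that is definable over $(H_{\omega_2}^{W[G_\alpha]}, \in, \bar U)$ from parameters in $N$. By the chain condition and elementarity, it contains a maximal antichain that belongs to $N$. This antichain is a subset of $N$, so $\bar K \cap N$ meets it. In particular, $\bar K \cap N$ is directed. It is also countable, so $\pi[\bar K \cap N]$ has a lower bound $q \leq p$ in $\bbK_\eta$.

The map $\pi$ fixes every set that is hereditarily countable in $N$. So $q$ forces
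$$\dot A \res \alpha = \bar A[\bar K], \qquad \dot c \res \alpha = \bar c[\bar K], \qquad g_\nu \res \alpha = \bar g_{\bar\nu},$$
where $\bar g_{\bar\nu}$ is derived from $\bar K$. The function $\bar c[\bar K]$ maps $\alpha$ into $\alpha$. The function $\bar A[\bar K]$ lies in $W[G_\alpha][\bar K_{\bar\nu}]$. By Lemma \ref{iteration properties}(ii), $\bar g_{\bar\nu}$ catches all functions $\alpha \rightarrow \alpha$ in that model. So $q$ forces that $\alpha \in S$ and that $\alpha$ is closed under $\dot c$.

(ii) Let $p$ be a condition, and let $\dot H$ name a function from finite subsets of $H_{\omega_2}$ to $H_{\omega_2}$. Take a countable $M \prec H_\Theta$ containing $p$, $\dot H$, $\nu$, and the iteration. Let $\delta = \delta_M$. Let $q$ be the coordinatewise union of a descending sequence of conditions in $M$ below $p$ that meets every dense open set in $M$.

Then $\dom(s^q_\nu) = \delta$, $F^q_\nu \subseteq M$, and $q \res \nu$ decides $\dot f \res \delta$ for each $\dot f \in F^q_\nu$. Extend $q$ by letting $s_\nu(\delta)$ consist of exactly these decided values. The resulting condition forces that $M[K] \cap H_{\omega_2}$ belongs to $\mathcal{S}$ and is closed under $\dot H$.
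\end{proof}

\begin{lemma}\label{initial genericity}
In $V$, let $\bbP = (\omega_1, \leq_\bbP)$ be proper, and let $A \subseteq \omega_1$ code $\leq_\bbP$, possibly along with other information. If $F$ is $\bbP$-generic over $V$, then for stationarily many $\alpha$, $F \cap \alpha$ is $(\bbP \res \alpha)$-generic over $W[A \cap \alpha]$.
\end{lemma}

\begin{proof}
Take $g$, $S$, and $\mathcal{S}$ from Lemma \ref{large and small}. By properness, $S$ and $\mathcal{S}$ remain stationary in $V[F]$. Work there, and suppose the conclusion fails. For club many $\alpha$, $F \cap \alpha$ is a filter on $\bbP \res \alpha$ and $\bbP \res \alpha \in W[A \cap \alpha]$. So for club many $\alpha$, $F$ misses some dense subset of $\bbP \res \alpha$ in $W[A \cap \alpha]$. That is, there is $f_\alpha : \alpha \rightarrow \alpha$ in $W[A \cap \alpha]$ such that
\begin{equation}\label{miss}
f_\alpha(p) \leq_\bbP p \quad \text{and} \quad f_\alpha(p) \notin F \qquad \text{for all } p < \alpha.
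\end{equation}
By Fodor's lemma on $S$, there is a single $\gamma$ such that, for unboundedly many of these $\alpha$, $f_\alpha \res \xi \in g(\xi)$ for all $\xi \in [\gamma,\alpha)$.

Choose $M \in \mathcal{S}$ containing $\gamma$ and $\bbP$, such that $F \cap O \cap M \neq \emptyset$ for every dense $O \in M$. This is possible because these requirements hold on a club of countable subsets of $H_{\omega_2}^V$. Let $\delta = \delta_M$, and take $\alpha > \delta$ as above. Then $f_\alpha \res \delta \in g(\delta)$, so $f_\alpha \res \delta = f \res \delta$ for some $f : \omega_1 \rightarrow \omega_1$ in $M$.

By \eqref{miss} and elementarity, $f(p) \leq_\bbP p$ for all $p < \omega_1$. So $\ran(f)$ is a dense set in $M$, and $F$ meets $\ran(f) \cap M = f_\alpha[\delta]$. This contradicts \eqref{miss}.
\end{proof}

\begin{theorem}\label{equiconsistency}
The following are equiconsistent over $\mathsf{ZFC}$.

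(i) There is a greatly indescribable cardinal.

(ii) $\SigB \rightarrow_I \borel$ for every proper $I$.

(iii) For every proper $I$ on $\cantor$, every $B \in \bbP_I$, and every equivalence relation $E \in L(\bbR)$ on $B$ with Borel classes, there is $C \subseteq B$ in $\bbP_I$ with $E \res C$ Borel.
\end{theorem}

\begin{proof}
Statement (iii) implies (ii). By Theorems \ref{characterization} and \ref{lower bound}, (ii) implies that (i) holds in $L$. It remains to check (iii) in $V = W[G][K]$.

Let $I$ be proper and let $z$ be a real. By $\mathsf{CH}$, $\bbP_I$ is isomorphic to a forcing $\bbP$ on $\omega_1$. Let $d$ send each $s \in {}^{<\omega}2$ whose basic open set is not in $I$ to the corresponding element of $\bbP$. Let $A$ code $\leq_\bbP$, $z$, and $d$. If $F$ is $\bbP$-generic, Lemma \ref{initial genericity} gives an $\alpha$ such that $z,d \in W[A \cap \alpha]$, $\ran(d) \subseteq \alpha$, and $F \cap \alpha$ is generic over $W[A \cap \alpha]$. The generic point is computed from $d$ and $F \cap \alpha$, so it is small generic over $W[A \cap \alpha]$. Now apply Lemma \ref{solovay lemma} with $Z = E$.
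\end{proof}

\begin{remark}\label{collapse not enough}
The second forcing cannot be omitted. Let $W = L$, and let $\kappa$ be its least greatly indescribable cardinal. Then $L[G] = L[A]$ for some $A \subseteq \omega_1$, so no club in $L[G]$ is fast over $L[A]$. For large $\Theta$, no countable $M \prec H_\Theta$ has $\ot(M \cap \mathrm{ON}) \geq (\delta_M^+)^L$. Otherwise its collapse would compute $(H_{\delta_M^+})^L$ correctly, and $\delta_M$ would be greatly indescribable in $L$. By Lemma \ref{reshaping}, the main question has a negative answer in $L[G]$.
\end{remark}

\section{Conclusion}

The positive answer to the main question is not provable in $\mathsf{ZFC}$. It is equivalent to $(\star)$, and it holds in a set forcing extension of $L$ if $L$ has a greatly indescribable cardinal. So large cardinals are needed, but sharps are not. By Theorem \ref{characterization}, the $\coanalytic$ relations with countable classes already carry the full strength of the problem. For these, Chan obtained consistency from a remarkable cardinal for proper ideals, and from a weakly compact cardinal for c.c.c.\ ideals. Theorem \ref{equiconsistency} lowers the first hypothesis to the optimal one, and Theorem \ref{ccc equiconsistency} shows that the second was optimal.

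Two questions are left open. The proof of Theorem \ref{characterization} uses the forcing $\bbC$, which is not c.c.c.

\begin{question}
Suppose every c.c.c.\ forcing forces that $\omega_1$ is inaccessible to reals. Does $\SigB \rightarrow_I \borel$ hold for every c.c.c.\ ideal $I$?
\end{question}

The proof of Theorem \ref{equiconsistency} uses $\mathsf{CH}$ in the final model to present $\bbP_I$ on $\omega_1$.

\begin{question}
What is the consistency strength of a positive answer to the main question together with $\neg\mathsf{CH}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BMR} J. Baumgartner, J. Malitz, and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{Chan} W. Chan, \emph{Equivalence relations which are Borel somewhere}, J. Symb. Log. \textbf{82} (2017), 893--930. arXiv:1511.07981.

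\bibitem{ChanMagidor} W. Chan and M. Magidor, \emph{When a relation with all Borel sections will be Borel somewhere?}, Proc. Amer. Math. Soc. \textbf{150} (2022), 833--847. arXiv:1608.04913.

\bibitem{Cody} B. Cody, \emph{Higher indescribability and derived topologies}, arXiv:2102.09598.

\bibitem{Drucker} O. Drucker, \emph{Borel canonization of analytic sets with Borel sections}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3073--3084. arXiv:1512.06368.

\bibitem{Fujita} H. Fujita, \emph{Coanalytic sets with Borel sections}, RIMS K\^oky\^uroku \textbf{1686}.

\bibitem{HamkinsWoodin} J. D. Hamkins and W. H. Woodin, \emph{The necessary maximality principle for c.c.c.\ forcing is equiconsistent with a weakly compact cardinal}, Math. Log. Q. \textbf{51} (2005), 493--498.

\bibitem{HarringtonShelah} L. Harrington and S. Shelah, \emph{Some exact equiconsistency results in set theory}, Notre Dame J. Formal Logic \textbf{26} (1985), 178--188.

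\bibitem{Ikegami} D. Ikegami, \emph{Borel approximation of coanalytic sets with Borel sections and the regularity properties for $\bSigma^1_2$ sets of reals}, RIMS K\^oky\^uroku \textbf{1754}.

\bibitem{IshiuMoore} T. Ishiu and J. T. Moore, \emph{Minimality of non-$\sigma$-scattered orders}, Fund. Math. \textbf{205} (2009), 29--44.

\bibitem{JensenSolovay} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{KSZ} V. Kanovei, M. Sabok, and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Neeman} I. Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J. Form. Log. \textbf{55} (2014), 265--298.

\bibitem{NeemanNorwood} I. Neeman and Z. Norwood, \emph{Coding along trees and generic absoluteness}, \url{https://www.math.ucla.edu/~ineeman/ctga.pdf}.

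\bibitem{Schindler} R. Schindler, \emph{Proper forcing and remarkable cardinals II}, J. Symbolic Logic \textbf{66} (2001), 1481--1492.

\bibitem{Solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{Zapletal} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
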